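\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\pa}{\partial}

\begin{document}
\title[Propagation through a cone point]
{Propagation of singularities through a cone point by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Melrose and Wunsch on waves on a
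conic manifold: the diffractive theorem, the geometric theorem for
nonfocusing waves, and the conormality and regularity of the diffracted part
of the fundamental solution. The proof combines Egorov's theorem, applied
after a dilation, with one virial identity.
\end{abstract}
\maketitle

\section*{Introduction}

A singularity of a wave that runs into a cone point is in general re-emitted
in all directions. Melrose and Wunsch \cite{MW} proved that this happens
without delay and without loss of Sobolev regularity. They also proved that,
unless the incoming wave is focused on the cone point, the strongest outgoing
singularities follow limits of geodesics that miss it. We reprove these
results in full, using only the ordinary pseudodifferential calculus.

For exact cones, Cheeger and Taylor \cite{CT} analyzed diffraction by
separating variables. The general case in \cite{MW} rests on radial point
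estimates in the edge calculus, an FBI transform, the limiting absorption
principle on an exact cone, a description of the domains of powers of the
Laplacian, and a division theorem. Melrose, Vasy and Wunsch \cite{MVW},
building on \cite{Va}, gave a second proof, which also applies to edges. It
combines commutator estimates in the b- and edge calculi with a duality
argument for coisotropic regularity. Hintz \cite{Hi1} treats the high
frequency problem with a semiclassical cone calculus and the inversion of a
model operator; see \cite{Hi2} for time-dependent operators, and Chen
\cite{Ch} for a parametrix. Our argument needs none of these tools, but it is
confined to the setting of \cite{MW}, whereas \cite{MVW,Hi1,Hi2} go beyond it.

Let $X$ be a compact manifold with boundary, of dimension $n\ge2$, with a
conic metric $g$. This means that near each boundary component $Y$ we have
$g=dr^2+r^2k$, where $r$ is a boundary defining function and $k$ is a smooth
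symmetric $2$-tensor restricting to a metric $h_0$ on $Y$. By
Lemma~\ref{normal} there are coordinates $(x,y)$ on a collar in which
\[
g=dx^2+x^2h(x),\qquad h(0)=h_0,
\]
with $h(x)$ a smooth family of metrics on $Y$. Let $\Delta\ge0$ be the
Friedrichs Laplacian and let $\cD_s$, $s\in\R$, be the scale of domains of
$(1+\Delta)^{s/2}$. A solution of $\Box u=(D_t^2-\Delta)u=0$ is
\emph{admissible} if $(u,D_tu)\in C(\R;\cD_s\oplus\cD_{s-1})$ for some $s$. By
H\"ormander's theorem \cite[\S26.1]{Ho}, its Sobolev wavefront sets $\WF^s(u)$
over the interior are unions of null bicharacteristics.

Let $\tau$ be dual to $t$, and fix a small $\varepsilon_0>0$. For
$Z\subset Y$, let $R_{\pm,I}(\bar t,Z)$ and $R_{\pm,O}(\bar t,Z)$ be the
unions of the null bicharacteristics with $\pm\tau>0$ that lie over the
incoming segments $t=\bar t-x$ and the outgoing segments $t=\bar t+x$
respectively, where $0<x<\varepsilon_0$ and $y\in Z$ is constant. Let $G(y)$
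be the set of endpoints of the $h_0$-geodesics of length $\pi$ issuing from
$y$. The Laplacian $\Delta_Y$ of $h_0$ acts on the collar in the variable $y$.

The following are the three theorems in the introduction of \cite{MW}, with the
refinements stated in \S4 there. For the first, take $\bar m=(\bar x,\bar y)$
in the collar and put
\[
E=\Delta^{-1/2}\sin(t\sqrt\Delta)\,\delta_{\bar m},\qquad D=\{t=x+\bar x\}.
\]
Let $I_{\bar m}$ be the union of the maximal null bicharacteristics over the
interior that pass over $\bar m$ at $t=0$. As $E$ is odd in $t$, we consider
only $t\ge0$.

\begin{maintheorem}[Fundamental solution]\label{fund}
If $\bar x$ is small, then $\WF(E)\subset I_{\bar m}\cup N^*D$ for
$0\le t<2\bar x$. In this time interval and away from the projection of
$\overline{I_{\bar m}}$, the distribution $E$ is conormal to $D$ relative to
$H^{1/2-\delta}$, for every $\delta>0$.
\end{maintheorem}

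\begin{maintheorem}[Diffractive theorem]\label{diff}
Let $u$ be admissible and let $s\in\R$. If
$\WF^s(u)\cap R_{\pm,I}(\bar t,Y)=\emptyset$, then
$\WF^s(u)\cap R_{\pm,O}(\bar t,Y)=\emptyset$. If the hypothesis holds for both
signs, then near $\{\bar t\}\times Y$ the solution agrees with an element of
$C(\R;\cD_s)$.
\end{maintheorem}

\begin{maintheorem}[Geometric theorem]\label{geom}
Let $u$ be admissible, $y\in Y$, $s<s'$ and $N\in\mathbb N$. Suppose that
\begin{gather*}
\WF^s(u)\cap R_{\pm,I}(\bar t,G(y))=\emptyset,\\
\WF^{s'}\big((1+\Delta_Y)^{-N}u\big)\cap R_{\pm,I}(\bar t,Y\setminus G(y))
=\emptyset.
\end{gather*}
Then $\WF^s(u)\cap R_{\pm,O}(\bar t,\{y\})=\emptyset$.
\end{maintheorem}

The second hypothesis of Theorem~\ref{geom} is the nonfocusing condition. We
neither use nor reprove the further results of \cite{MW} on divisibility and
on general conormal solutions.

The idea of the proof is as follows. Consider waves of frequency $\lambda$, and
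put $\rho=\lambda^{\epsilon-1}$ with $\epsilon>0$ small. A geodesic with
angular momentum $b$ passes the tip at distance about $b$. Dilation by $1/b$
moves it to distance about $1$ and replaces the semiclassical parameter
$1/\lambda$ by $1/(b\lambda)$. Geometric optics is therefore valid to infinite
order when $b\ge\rho$, and it fails only in the ball $x\lesssim\rho$. A virial
identity shows that this ball loses a fixed fraction of its energy in time
$O(\rho)$, so it is empty to infinite order after time
$O(\rho\log^2\lambda)$. Thus a wave is the sum of two parts. One travels along
geodesics that miss the tip. The other has tangential frequency
$O(\lambda^\epsilon)$ and leaves the tip almost as soon as it arrives. On the
second part $(1+\Delta_Y)^N$ costs only $\lambda^{2N\epsilon}$, which is why
nonfocusing controls it.

Several ingredients have precedents. The local semiclassical parameter
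$1/(\lambda x)$ is implicit in the edge calculus and explicit in \cite{Hi1}.
Ito and Nakamura \cite{IN} applied Egorov's theorem on the cylinder
$\R\times Y$ to the large end of a cone, where the geodesic flow for time $\pi$
had been found by Melrose and Zworski \cite{MZ}. The multiplier $x\pa_x$, and
the passage from a fixed loss of local energy to exponential decay, come from
the work of Morawetz, Lax and Phillips \cite{LMP,Mo}. Trading tangential
derivatives for a small power of the frequency corresponds to the
interpolation arguments of \cite{MW,MVW}.

Sections~\ref{s:geo}--\ref{s:calc} collect the geometry, two estimates for
half-waves, and the standard calculus. The two propagation results are proved
in \S\ref{s:past} and \S\ref{s:through}. The theorems are deduced from them in
\S\S\ref{s:diff}--\ref{s:fund}.

\section{Normal form and geodesics}\label{s:geo}

The next lemma is proved in \cite{MW} with the stable manifold theorem. We
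include a direct argument.

\begin{lemma}\label{normal}
There is a collar of $Y$ on which $g=dx^2+x^2h(x)$, where $h(x)$ is a family
of metrics on $Y$, smooth up to $x=0$, with $h(0)=h_0$.
\end{lemma}

\begin{proof}
Identify a collar with a product by following the vector field $V$ that is
$k$-orthogonal to the level sets of $r$ and has $Vr=1$. Then
$g=(1+r^2a)dr^2+r^2k(r)$, with $a$ smooth and $k(r)$ a family of metrics on
$Y$. Geodesics parametrized by $r$ are given by $y'=-\pa_\eta\Xi$,
$\eta'=\pa_y\Xi$, where
\[
\Xi=(1+r^2a)^{1/2}\big(1-r^{-2}|\eta|_{k(r)}^2\big)^{1/2}.
\]
With $\eta=r^2\zeta$ we have $\Xi=1+r^2F(r,y,\zeta)$ for a smooth $F$, and the
equations become $y'=-\pa_\zeta F$, $(r^2\zeta)'=r^2\pa_yF$. So it suffices to
solve
\[
y(r)=y_0-r\int_0^1\pa_\zeta F\,d\sigma,\qquad
\zeta(r)=r\int_0^1\sigma^2\,\pa_yF\,d\sigma,
\]
with the integrands evaluated at $(\sigma r,y(\sigma r),\zeta(\sigma r))$.
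For the function $\sigma\mapsto(y,\zeta)(\sigma r)$ in $C([0,1])$, this is a
fixed point problem depending smoothly on $(r,y_0)$, whose right side is
constant when $r=0$. The implicit function theorem gives a locally unique
solution, smooth in $(r,y_0)$ up to $r=0$.

Arc length along these geodesics is a smooth function $x=r+O(r^3)$. Hence
$(x,y_0)$ are coordinates on a collar, and in them $g-dx^2$ is $x^2$ times a
smooth tensor restricting to $h_0$. Since $\pa_x$ is a unit geodesic vector
field, $g(\pa_x,\pa_{y_0})$ is independent of $x$. It is $O(x^2)$, so it
vanishes.
\end{proof}

Fix $\chi\in C^\infty(\R;[0,1])$, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and put $\psi(\sigma)=\chi(\sigma)-\chi(2\sigma)$. For small
$x_*>0$, replace $h(x)$ by $h\big(\int_0^x\chi(x'/x_*)\,dx'\big)$. This gives a
metric $g$ on the infinite cone $(0,\infty)\times Y$ that agrees with the given
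one for $x\le x_*$, with $h$ constant for large $x$ and $|x\pa_xh|\le h/2n$.
From now on $X$ denotes this cone; the reduction is justified in
\S\ref{s:half}. Since $\Hess(x^2/2)=g+\frac12x^3\pa_xh$,
\begin{equation}\label{hess}
|\Hess(x^2/2)-g|\le g/4n .
\end{equation}

Let $(\xi,\eta)$ be dual to $(x,y)$, and let $|\eta|$ be the $h_0$-norm. The
unit speed geodesic flow $\Phi_t$ is the Hamilton flow of
\[
\ell=\big(\xi^2+x^{-2}|\eta|^2_{h(x)}\big)^{1/2}.
\]

\begin{lemma}\label{geod}
Consider a trajectory with $\ell=1$ and $|\eta(0)|=b$.
\begin{enumerate}
\item[(i)] $(x^2)''\ge1$ and $b/C\le|\eta|\le Cb$. If $b>0$, the trajectory
exists for all time and $x\ge b/C$.
\item[(ii)] There is a $t_0$ such that $\xi$ has the sign of $t-t_0$ and
$\big|x-|t-t_0|\big|\le Cb$.
\item[(iii)] Let $q_j\to(\bar x,\bar y,-1,0)$ be unit covectors with
$\eta_j\ne0$ and $\eta_j/|\eta_j|\to\omega$, and let $t_j\to t>\bar x$. Then
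$\Phi_{t_j}(q_j)\to(t-\bar x,\exp_{\bar y}(\pi\omega),1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convexity of $x^2$ follows from \eqref{hess}, so $x$ has at most two
intervals of monotonicity. Also
$\frac d{dt}|\eta|^2_{h(x)}=\dot x\,(\pa_xh^{-1})(\eta,\eta)$, and $\pa_xh$ is
integrable in $x$. Hence $|\eta|$ changes by a bounded factor. Since
$x\ge|\eta|_{h(x)}$, this proves (i).

If $b=0$, then (ii) is clear. Otherwise let $t_0$ be the minimum point of $x$.
Then $x(t_0)$ is comparable to $b$ and $x^2\ge x(t_0)^2+(t-t_0)^2/2$. The
integral of $1-|\dot x|\le1-\dot x^2\le Cb^2/x^2$ is therefore $O(b)$, which
gives (ii).

For (iii), write $\xi=-\cos\vartheta$ and $|\eta|_{h(x)}=x\sin\vartheta$, with
$0<\vartheta<\pi$. Hamilton's equations give
\[
\dot\vartheta=x^{-2}|\eta|_{h(x)}(1+\kappa),\qquad
\frac{d}{d\vartheta}(y,\eta)=(1+\kappa)^{-1}H_{|\eta|_{h(x)}},
\]
where $|\kappa|\le\min(1/8,Cx)$. The second equation defines a uniformly
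bounded vector field on the cosphere bundle of $Y$. As $j\to\infty$, the range
of $\vartheta$ tends to $(0,\pi)$ by (ii), and
$x=|\eta|_{h(x)}/\sin\vartheta$ tends to $0$ locally uniformly in $\vartheta$.
So the curves in $Y$ converge to the $h_0$-geodesic of length $\pi$ with
initial direction $\omega$. The limits of $x$, $\xi$ and $\eta$ follow from
(i) and (ii).
\end{proof}

In particular the lines $y=\text{const}$ are the only geodesics that reach
$Y$, so our coordinates are those of \cite{MW}.

\section{Half-waves on a cone}\label{s:half}

Waves for the Friedrichs extension propagate with speed at most $1$, by the
usual local energy inequality. Multiplication by $\chi(x/\delta)$ preserves
$\cD_s$, and the elements of $\cD_s$ supported in a collar depend only on the
metric in a slightly larger collar. For positive integers $s$ this follows by
induction from the definition of the form domain and interior elliptic
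regularity, and for general $s$ by duality and interpolation.

We may therefore take $\bar t=0$, multiply the Cauchy data of $u$ by
$\chi(4x/x_*)$, and solve on the infinite cone. This does not change $u$ where
$x+|t|<x_*/4$, so it suffices to prove Theorems~\ref{diff} and~\ref{geom} on
the cone. Fix $0<t_1<\min(\varepsilon_0,x_*/10)$. We shall use the hypotheses
only near $t=-t_1$.

Let $U(t)=e^{-it\sqrt\Delta}$. We call $U(t)f$ a \emph{half-wave} if $f$ lies in
some $\cD_s$ and has $\sqrt\Delta$-spectrum in $[1,\infty)$. An admissible
solution is the sum of a half-wave, the complex conjugate of a half-wave, and
an element of $C^\infty(\R;\bigcap_s\cD_s)$. The wavefront set of a half-wave
$u$ lies in $\{\tau=-\ell\}$. So does that of $(1+\Delta_Y)^{-N}u$, because the
wavefront relation of $(1+\Delta_Y)^{-N}$ on spacetime preserves
$(t,x,\tau,\xi)$ and either fixes $(y,\eta)$ or has $\eta=0$ on both sides
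\cite[\S8.2]{Ho}. The two signs of $\tau$ thus decouple, and it suffices to
treat half-waves. We write points of these wavefront sets as $(t,q)$ with
$q\in T^*X\setminus0$.

The letter $\phi$ always denotes a function in $C_c^\infty((0,\infty))$, and
$\phi_\lambda=\phi(\sqrt\Delta/\lambda)$. Fourier inversion gives
\begin{equation}\label{cos}
U(t)\phi_\lambda=\frac\lambda\pi\int\hat\phi\big(\lambda(t+t')\big)
\cos(t'\sqrt\Delta)\,dt'.
\end{equation}
So finite speed of propagation implies, for all $k$ and all sets $A,B$ at
distance $d>|t|$,
\begin{equation}\label{speed}
\|1_AU(t)\phi_\lambda1_B\|\le C_k\big(\lambda(d-|t|)\big)^{-k}.
\end{equation}
The only other information we need at the tip is the following.

\begin{lemma}[Virial inequality]\label{virial}
If $w(t)=U(t)\phi_\lambda f$ with $f\in L^2$, and $T>0$, then
\[
\tfrac12T\,\|w(0)\|\le\|xw(0)\|+\|xw(T)\|.
\]
\end{lemma}

\begin{proof}
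We may assume that the right side is finite. The function
$u=i\Delta^{-1/2}w$ solves the wave equation and is smooth in the interior. It
satisfies $u_t=w$ and $\|\nabla u\|=\|u_t\|=\|w(0)\|$. For a real vector field
$Z$ with compact support in the interior, integration by parts gives
\[
\frac d{dt}\Re\int\bar u_t\,Zu=\int\Big(\tfrac12(\dive Z)
\big(|\nabla u|^2-|u_t|^2\big)-\Re\,\nabla Z(\nabla u,\nabla\bar u)\Big).
\]
Take $Z=(1-\chi(x/\delta))\chi(\delta x)\,x\pa_x$, integrate over $[0,T]$, and
let $\delta\to0$. Since $\nabla Z$ is uniformly bounded, dominated convergence
gives the integrated identity for $Z=x\pa_x$, for which
$\nabla Z=\Hess(x^2/2)$. By \eqref{hess}, $|\dive Z-n|\le\frac14$ and
$\nabla Z\ge\frac78g$, so the right side is at most $-\frac12\|w(0)\|^2$.
Finally, $|\int\bar u_t\,x\pa_xu|\le\|xw(t)\|\,\|w(0)\|$.
\end{proof}

\section{Calculus at scale $b$}\label{s:calc}

Fix $0<\epsilon<1/2$, let $\lambda$ be large, and put
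\[
\rho=\lambda^{\epsilon-1}.
\]
A family of operators or vectors is \emph{negligible} if its $L^2$ norm is
$O(\lambda^{-k})$ for every $k$, and $\equiv$ denotes equality modulo such
families. All estimates are uniform in the other parameters, such as the time,
the scale $b$ and the index in a partition of unity. By interpolation, a
negligible family that is polynomially bounded in every space of a Sobolev
scale is negligible in each of them.

For $\rho/C\le b\le C$, let $S_b$ consist of the families of smooth functions on
$T^*X$ that are supported in a set $\{b/C\le x\le C,\ 1/C\le\ell\le C\}$ and
satisfy
\[
|\pa_x^i\pa_\xi^j\pa_y^\alpha\pa_\eta^\beta a|\le
C_{ij\alpha\beta}\,b^{-i}(b+|\eta|)^{-|\beta|}.
\]
Thus $S_1$ is the ordinary class with compact support, and $S_b\subset S_{b'}$
for $b'\le b$. Conic subsets of $T^*X$ will tacitly be cut down to a fixed
compact range of $\ell$ that contains the supports of the symbols in question.

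Identify $L^2(X)$ with $L^2((0,\infty)\times Y,dx\,dh_0)$ by multiplying by the
square root of the ratio of the densities, and extend functions by zero to
$x\le0$. Choose a partition of unity $\theta_j$ subordinate to a finite atlas
of $Y$, and cutoffs $\theta_j'$ in the same charts equal to $1$ near
$\supp\theta_j$. For every $b$ we use the same left quantization,
\[
\Op(a)=\sum_j(\theta_ja)(x,y,\lambda^{-1}D_x,\lambda^{-1}D_y)\,\theta_j' .
\]

\begin{lemma}\label{calc}
Let $a,a'\in S_b$ and $\hbar=(b\lambda)^{-1}$.
\begin{enumerate}
\item[(i)] $\Op(a)$ is uniformly bounded on $L^2$.
\item[(ii)] Modulo negligible operators, $\Op(a)^*$ and $\Op(a)\Op(a')$ are
quantizations of symbols in $S_b$, supported in $\supp a$ and in
$\supp a\cap\supp a'$ respectively. If $a'=1$ on $\supp a$, then multiplying
$\Op(a)$ on either side by $\Op(a')$ or $\Op(a')^*$ changes it negligibly.
\item[(iii)] $i\lambda[\Op(a),\Op(a')]\equiv\Op(\{a,a'\}+\hbar b^{-1}c)$, with
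$c\in S_b$ supported in $\supp a\cap\supp a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $(x,\eta)=b(x',\eta')$ turns $\Op(a)$ into the
$\hbar$-quantization of a symbol on $T^*(\R\times Y)$ with all derivatives
bounded. This symbol has order zero in $(y,\eta')$, so it behaves as usual
under changes of chart in $Y$. The assertions are then the standard boundedness
theorem and symbol expansions \cite[Chapters 4, 9, 14]{Zw}. The terms of the
expansions are local in the symbols, and remainders $O(\hbar^\infty)$ are
negligible because $\hbar\le C\lambda^{-\epsilon}$.
\end{proof}

The same expansions apply when one factor is a multiplication operator obeying
the derivative bounds of $S_b$. If $a$ is supported in $|\eta|\le Cb$, the
other factor may also be a differential operator in $\lambda^{-1}D_x$ and
$\hbar D_y$ with such coefficients.

\begin{lemma}\label{func}
Let $\theta$ range over a bounded subset of $C_c^\infty((0,\infty))$, and let
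$\rho/C\le r\le C$. Then
\[
\theta(x/r)\phi_\lambda\equiv\Op\big(\theta(x/r)\phi(\ell)+(r\lambda)^{-1}e\big),
\]
where $e\in S_r$ is supported in $\supp\theta(x/r)\cap\supp\phi'(\ell)$.
\end{lemma}

\begin{proof}
Dilate by $1/r$. The metric becomes $dx^2+x^2h(rx)$, which is bounded in
$C^\infty$ on any fixed annulus, and $\phi_\lambda$ becomes
$\phi(\hbar\sqrt\Delta)$ with $\hbar=(r\lambda)^{-1}$. By \eqref{cos} and finite
speed of propagation, we may replace the cone by a closed manifold containing
a slightly larger annulus. On a closed manifold $\phi(\hbar\sqrt\Delta)$ is a
semiclassical operator with symbol $\sim\phi(\ell)+\sum_{j\ge1}\hbar^je_j$,
where each $e_j$ is a finite combination of the $\phi^{(k)}(\ell)$, $k\ge1$,
with smooth coefficients; see \cite[Proposition 2.1]{BGT} and
\cite[Theorem 14.9]{Zw}. Each constant there depends on finitely many
derivatives of the metric, so the result is uniform in $r$.
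\end{proof}

Partition a symbol $a\in S_\rho$ dyadically in $x$, and apply \eqref{speed} and
Lemma~\ref{func} to each piece. This shows that
$\phi_\lambda\Op(a)\equiv\Op(a')$ with $a'\in S_\rho$ supported in $\supp a$,
and that
\begin{equation}\label{insert}
\phi_\lambda\Op(a)\equiv\Op(a)\equiv\Op(a)\phi_\lambda
\quad\text{if $\phi=1$ near $\ell(\supp a)$.}
\end{equation}

\begin{definition}
A family $W$ of operators or vectors is \emph{localized} in a set
$\Gamma\subset T^*X$, which may depend on $\lambda$, if
$W\equiv\sum_j\Op(a_j)W_j$. Here the $a_j$ are bounded in $S_\rho$ and supported
in $\Gamma$, and the number of terms and the norms $\|W_j\|$ are bounded by a
power of $\lambda$.
\end{definition}

If $W$ is localized in $\Gamma$, then so is $\phi_\lambda W$. If moreover
$c\in S_\rho$ equals $1$ on $\Gamma$, then $\Op(c)W\equiv W\equiv\Op(c)^*W$.

For a half-wave $u$ and $\lambda=1,2,4,\dots$, put
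$u_\lambda=\psi_\lambda u=\psi(-D_t/\lambda)u$. Then $u=\sum u_\lambda$, and
$\|u_\lambda(t)\|$ is polynomially bounded. Suppose that $B$ is uniformly
bounded, that $U(-t)B^*$ is localized in $\Gamma$, and that $c\in S_\rho$ equals
$1$ on $\Gamma$. Taking adjoints gives $BU(t)\equiv BU(t)\Op(c)$, and hence
\begin{equation}\label{test}
\|Bu_\lambda(t'+t)\|\le C\|\Op(c)u_\lambda(t')\|+O(\lambda^{-\infty}).
\end{equation}

Finally, we recall how such norms measure regularity. Let $v$ be $u$ or
$(1+\Delta_Y)^{-N}u$, and put $v_\lambda=\psi(-D_t/\lambda)v$. Let $I$ be a
compact interval and let $a\in C_c^\infty(T^*X\setminus0)$ be independent of
$\lambda$. If $I\times\supp a$ misses $\WF^s(v)$, then
\begin{equation}\label{LP}
\sum_\lambda\lambda^{2s}\int_I\|\Op(a)v_\lambda(t)\|^2\,dt<\infty .
\end{equation}
Conversely, \eqref{LP} implies $(t,q)\notin\WF^s(v)$ if $t$ is interior to $I$,
$\ell(q)=1$, and $a=1$ near $\{\sigma q:\frac12\le\sigma\le2\}$. This is the
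usual Littlewood--Paley description of $\WF^s$, since
$\Op(a)\psi(-D_t/\lambda)$ is an ordinary semiclassical operator on spacetime
and $\WF(v)\subset\{\tau=-\ell\}$.

\section{Propagation past the tip}\label{s:past}

After dilation by $1/b$ a bounded time interval has length $O(1/b)$. Egorov's
theorem survives this because far from the tip the motion is almost a
translation in $x$.

\begin{proposition}\label{egorov}
Let $a\in S_b$ be supported in $|\eta|\le Cb$, and let $|t|\le C$. Suppose that
the trajectories from $\supp a$ stay in $x\ge b/C$ between times $0$ and $t$.
Then
\[
U(t)\Op(a)\equiv\Op(a_t)U(t),
\]
where $a_t\in S_b$ is supported in $\Phi_t(\supp a)$.
\end{proposition}

\begin{proof}
Choose $F\in C_c^\infty((0,\infty))$ with $F(\sigma)=\sigma$ on a sufficiently
large interval, and let $L=F(\sqrt\Delta/\lambda)$. By \eqref{insert} we may
replace $U(t)$ by $e^{-it\lambda L}$ on both sides. Let $\Omega$ be the union of
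the trajectories in the statement. By Lemma~\ref{geod}, $|\eta|\le Cb$ on
$\Omega$. Put $\hbar=(b\lambda)^{-1}$.

\emph{Step 1: the commutator.} We claim that for $c\in S_b$ supported in
$\Omega$,
\begin{equation}\label{comm}
i\lambda[L,\Op(c)]\equiv\Op\big(H_\ell c+\hbar x^{-1}Rc\big),
\end{equation}
with $Rc\in S_b$ supported in $\supp c$. By a dyadic partition we may assume
that $r/2\le x\le2r$ on $\supp c$, where $r\ge b/C$. By \eqref{speed} and
Lemma~\ref{func}, we may then replace $L$ by the quantization of a symbol in
$S_r$ that equals $\ell+\hbar(b/r)e$ near $\supp c$, with $e\in S_r\subset S_b$.
The term in $e$ contributes an element of $\hbar r^{-1}S_b$.

For the term $\ell$, Lemma~\ref{calc}(iii) gives $H_\ell c$ with an error in
$\hbar b^{-1}S_b$. This suffices if $r/b$ is bounded. If $r/b$ is large, then
$\xi$ stays away from $0$ on $\supp c$, and there
\[
\ell=\pm\xi+(b/r)^2\ell',
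\]
where $\ell'$ obeys the estimates of $S_b$. The identity
$i[D_x,\Op(c)]=\Op(\pa_xc)$ is exact, so only $\ell'$ produces an error. That
error lies in $(b/r)^2\hbar b^{-1}S_b\subset\hbar r^{-1}S_b$, which proves
\eqref{comm}.

\emph{Step 2: the flow.} Use the variables $x'=x/b$, $\eta'=\eta/b$ and
$t'=t/b$, in which $\ell$ has the same form with $h(bx')$ in place of $h(x)$.
On $\Omega$ we have $x'\ge1/C$ and $|\eta'|\le C$. For large $x'$,
$\ell=|\xi|+O(x'^{-2})$ with all derivatives. So the components of $H_\ell$
along $T^*Y$, and all derivatives of positive order of all its components, are
$O(x'^{-2})$ on $\Omega$. Since $(x'^2)''\ge1$, each trajectory satisfies
\begin{equation}\label{ints}
\int\frac{dt'}{x'^2}\le C,\qquad
\int\frac{dt'}{x'}=\int\frac{dt}{x}\le C\log\lambda .
\end{equation}
By the first bound the trajectory passes through a bounded number of charts,
and Gronwall's inequality for the variational equations bounds all derivatives
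of the flow uniformly. Thus transport along the trajectories in $\Omega$ is
uniformly bounded on $S_b$.

\emph{Step 3: transport.} Put $a^0_t=a\circ\Phi_{-t}$ and
\[
a^{j+1}_t=-\hbar\int_0^t\big(x^{-1}Ra^j_{\sigma}\big)\circ\Phi_{\sigma-t}\,d\sigma .
\]
These symbols are supported in $\Phi_t(\supp a)$. By Step 2 and the second
bound in \eqref{ints}, $a_t^j\in(\hbar\log\lambda)^jS_b$. Since
$\hbar\le C\lambda^{-\epsilon}$, we may take an asymptotic sum
$a_t\sim\sum a_t^j$. By \eqref{comm},
$\pa_t\Op(a_t)+i\lambda[L,\Op(a_t)]\equiv0$. Integrating the derivative of
$e^{it\lambda L}\Op(a_t)e^{-it\lambda L}$ completes the proof.
\end{proof}

We split a symbol according to its angular momentum:
\[
a=a^\sharp+a^\flat,\qquad a^\flat=\chi(|\eta|/\rho)\,a .
\]

\begin{corollary}\label{sharp}
If $a\in S_r$ is supported in $|\eta|\le Cr$ and $|t|\le C$, then
$U(t)\Op(a^\sharp)$ is localized in $\Phi_t(\supp a^\sharp)$.
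\end{corollary}

\begin{proof}
We have $a^\sharp=\sum_b\psi(|\eta|/b)a$, summed over
$b=2\rho,4\rho,\dots$ with $b\le Cr$. The term with index $b$ lies in $S_b$,
and its trajectories stay in $x\ge b/C$ by Lemma~\ref{geod}(i). Apply
Proposition~\ref{egorov} to each term.
\end{proof}

\section{Propagation through the tip}\label{s:through}

Put $\rho_1=\rho\log^2\lambda$. For $T\subset\R$, consider the set of almost
radial outgoing covectors
\[
\cO(T)=\{\xi>0,\ |\eta|\le C\rho,\ \dist(x,T)\le C\rho_1\},
\]
where the constant $C$ may change from one occurrence to the next.

\begin{proposition}\label{escape}
Let $r$ be a fixed multiple of $\rho$, and let $J$ be the indicator function of
$\{x\le2r\}$. For $1/C\le t\le C$, the operator $U(t)\phi_\lambda J$ is
localized in $\cO(\{t\})$.
\end{proposition}

\begin{proof}
Choose $\tilde\phi\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on
$\supp\phi$. Split one time step into the part that remains near the tip and
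the part that has left:
\[
W=U(20r)\tilde\phi_\lambda J=K+Q,\qquad K=\chi(x/r)W .
\]

\emph{Step 1: $\|K\|^2\le0.99$ for large $\lambda$.} Let $\|f\|=1$ and
$w(t)=U(t)\tilde\phi_\lambda Jf$. By \eqref{speed}, summed over dyadic shells,
$xw(t)$ is negligible on $\{x\ge|t|+3r\}$. Hence
\[
\|xw(0)\|\le3r+o(r),\qquad\|xw(20r)\|\le2r+23r\|(1-J)Wf\|+o(r).
\]
Lemma~\ref{virial} with $T=20r$ now gives
\[
10\|Wf\|\le5+23\|(1-J)Wf\|+o(1),
\]
uniformly in $f$. Since $\|Wf\|\le1$, the inequality $\|JWf\|^2>0.99$ would make
the left side larger than $9.9$ and the right side smaller than $7.3+o(1)$. So
$\|Kf\|^2\le\|JWf\|^2\le0.99$.

\emph{Step 2: $Q$ is outgoing.} By \eqref{speed} we may multiply $Q$ on the left
by $\chi(x/23r)$. Lemma~\ref{func} then gives $Q\equiv\Op(a)U(20r)J$, with
$a\in S_\rho$ supported in $r\le x\le46r$. In particular $|\eta|\le C\rho$ on
$\supp a$. Write $a=a_++a_-$, with $\xi\ge\ell/4$ on $\supp a_+$ and
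$\xi\le\ell/2$ on $\supp a_-$. On a trajectory starting in $\supp a_-$ at
$x=x_0$, the inequality $(x^2)''\ge1$ gives, for $\sigma\ge0$,
\[
x(-\sigma)^2\ge x_0^2-x_0\sigma+\sigma^2/2\ge\max\big(x_0^2/2,\ \sigma^2/4\big).
\]
So Proposition~\ref{egorov} applies backwards in time. It gives
$\Op(a_-)U(20r)\equiv U(20r)\Op(a')$, with $a'$ supported in $x\ge10r$. As
$J=\chi(x/2r)J$, we have $\Op(a')J\equiv0$. Therefore
$Q\equiv\Op(a_+)U(20r)J$.

Along forward trajectories from $\supp a_+$ the function $x$ increases. By
Proposition~\ref{egorov} and Lemma~\ref{geod}, for $0\le\sigma\le C$,
\begin{equation}\label{out}
U(\sigma)Q\ \text{ is localized in }\
\{\xi>0,\ |\eta|\le C\rho,\ |x-\sigma|\le C\rho\}.
\end{equation}

\emph{Step 3: iteration.} Since $\phi\tilde\phi=\phi$ and $K=JK$, we have the
exact identity $\phi_\lambda U(t)J=\phi_\lambda U(t-20r)(Q+JK)$. Iterating it,
\[
\phi_\lambda U(t)J=\sum_{j=1}^k\phi_\lambda U(t-20jr)\,QK^{j-1}
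+\phi_\lambda U(t-20kr)\,JK^k .
\]
Take $k=\lceil\log^2\lambda\rceil$. The last term is negligible by Step 1. The
other terms are localized in $\cO(\{t\})$ by \eqref{out}, because
$20kr\le C\rho_1<t$.
\end{proof}

\begin{proposition}\label{flat}
Let $a\in S_\rho$ be supported in $|\eta|\le2\rho$, and suppose that
$x+1/C\le t\le C$ on $\supp a$. Then $U(t)\Op(a)$ is localized in $\cO(T)$,
where $T$ is the set of values of $t+x\sgn\xi$ on $\supp a$.
\end{proposition}

\begin{proof}
After a partition of unity with $O(1/\rho)$ terms, we may assume that
$|x-x_0|\le\rho$ on $\supp a$. Fix $M\ge2$ so large that $|\xi|\ge\ell/2$
wherever $x\ge M\rho$ and $|\eta|\le2\rho$.

If $x_0\le(M+1)\rho$, then \eqref{insert} gives
$\Op(a)\equiv\phi_\lambda J\Op(a)$ for suitable $\phi$ and $J$, and
Proposition~\ref{escape} applies. Otherwise we may assume that $\xi$ has one
sign on $\supp a$. If $\xi>0$, the result follows from
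Proposition~\ref{egorov} and Lemma~\ref{geod}(ii).

If $\xi<0$, put $\sigma=x_0-2\rho$. Up to time $\sigma$ the trajectories stay in
$x\ge\rho$, since they have unit speed. At time $\sigma$ they lie in
$x\le C\rho$, by Lemma~\ref{geod}(ii). So for suitable $\phi$ and $J$,
Proposition~\ref{egorov} and \eqref{insert} give
\[
U(t)\Op(a)\equiv U(t-\sigma)\phi_\lambda J\,\Op(a_\sigma)U(\sigma).
\]
By Proposition~\ref{escape}, this is localized in $\cO(\{t-x_0\})$.
\end{proof}

Complex conjugation reverses the signs of $t$, $\xi$ and $\eta$. Both
propositions therefore hold for $U(-t)$, with $\xi$ replaced by $-\xi$
throughout.

\section{Proof of the diffractive theorem}\label{s:diff}

Let $u$ be a half-wave satisfying the hypothesis of Theorem~\ref{diff}. Choose
$\phi$ equal to $1$ on $\supp\psi$. For a small fixed $\delta>0$ let
$B=\chi(x/\delta)\phi_\lambda$, so that $Bu_\lambda=\chi(x/\delta)u_\lambda$.
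Partition $\chi(x/\delta)$ dyadically and apply the adjoint of
Lemma~\ref{func}. This gives
\[
B^*\equiv\phi_\lambda\chi(x/\rho)+\sum_r\big(\Op(a_r^\sharp)+\Op(a_r^\flat)\big),
\]
where $r=2\rho,4\rho,\dots$, and $a_r\in S_r$ is supported in
$r/2\le x\le\min(2r,2\delta)$. Apply Proposition~\ref{escape},
Corollary~\ref{sharp} and Proposition~\ref{flat} to the three kinds of terms.
For $|t-t_1|\le2\delta$ and large $\lambda$, we find that $U(-t)B^*$ is
localized in
\[
\Gamma_\delta=\{\xi<0,\ |\eta|\le C_0\delta\ell,\ |x-t_1|\le C_0\delta\}.
\]
The constant $C_0$ comes from Lemma~\ref{geod} and does not depend on $\delta$.

As $\delta\to0$, the sets $\Gamma_\delta$ shrink to the radial incoming
covectors at $x=t_1$. Put $I=[-t_1-\delta,-t_1+\delta]$. Since $\WF^s(u)$ is
closed and $Y$ is compact, for small $\delta$ there is a
$c\in C_c^\infty(T^*X\setminus0)$, equal to $1$ on $\Gamma_\delta$, such that
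$I\times\supp c$ misses $\WF^s(u)$. By \eqref{test},
\[
\sup_{|t|\le\delta}\|\chi(x/\delta)u_\lambda(t)\|\le
C\|\Op(c)u_\lambda(t')\|+O(\lambda^{-\infty})\qquad\text{for all }t'\in I.
\]
Squaring, averaging over $t'$ and using \eqref{LP}, we obtain
\begin{equation}\label{near}
\sum_\lambda\lambda^{2s}\sup_{|t|\le\delta}\|\chi(x/\delta)u_\lambda(t)\|^2<\infty .
\end{equation}
By the converse of \eqref{LP}, $\WF^s(u)$ is empty over
$\{|t|<\delta,\ 0<x<\delta\}$. H\"ormander's theorem carries this regularity
along the outgoing rays, which proves the first assertion.

For the second, \eqref{near} and almost orthogonality show that
$w=\sum\phi_\lambda\chi(x/\delta)u_\lambda$ converges in
$C([-\delta,\delta];\cD_s)$. Moreover,
\[
\chi(4x/\delta)(u-w)=\sum_\lambda\chi(4x/\delta)\,\phi_\lambda\,
(1-\chi(x/\delta))u_\lambda .
\]
The terms on the right are negligible in $L^2$ by \eqref{speed}, and hence in
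$\cD_s$ by interpolation. So $\chi(4x/\delta)u\in C([-\delta,\delta];\cD_s)$.
For a general solution we apply this to both of its half-waves. \qed

\section{Proof of the geometric theorem}\label{s:geom}

Let $u$ be a half-wave satisfying the hypotheses of Theorem~\ref{geom}, and put
$v=(1+\Delta_Y)^{-N}u$. Choose $\epsilon$ so that
\begin{equation}\label{eps}
2N\epsilon\le s'-s .
\end{equation}
Let $Z=\{x=t_1,\ \xi<0,\ \eta=0\}$, and let $Z_G$ be the part of $Z$ over the
compact set $G(y)$. A partition of unity gives
$c_1,c_2,c_3\in C_c^\infty(T^*X\setminus0)$ and a compact interval $I$ around
$-t_1$ with the following properties:
\begin{itemize}
\item $c_1+c_2=1$ near $Z$, $c_2=0$ near $Z_G$, and $c_3=1$ on $\supp c_2$;
\item $I\times\supp c_1$ misses $\WF^s(u)$, and $I\times\supp c_3$ misses
$\WF^{s'}(v)$.
\end{itemize}

Let $q=(t_1,y,1,0)$. Take $a\in C_c^\infty(T^*X\setminus0)$, supported in a
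small conic neighborhood of $q$ and equal to $1$ near
$\{\sigma q:\frac12\le\sigma\le2\}$. Write
$\Op(a)^*\equiv\Op(a'^\sharp)+\Op(a'^\flat)$, with $a'\in S_1$ supported in
$\supp a$, and consider the two terms in turn.

By Corollary~\ref{sharp}, $U(-2t_1)\Op(a'^\sharp)$ is localized in
$\Phi_{-2t_1}(\supp a\cap\{\eta\neq0\})$. Lemma~\ref{geod}(iii), with time
reversed, shows that these sets accumulate only at $Z_G$ as the conic
neighborhood shrinks. So we may assume that $c_1=1$ and $c_2=0$ on them.

By Proposition~\ref{flat}, $U(-2t_1)\Op(a'^\flat)$ is localized in a set on
which $c_1+c_2=1$ and $|\eta|\le M\rho$, for some constant $M$.

The symbol $c=c_1+\chi(|\eta|/M\rho)c_2\in S_\rho$ equals $1$ on both sets, so
\eqref{test} holds for it with $B=\Op(a)$ and $t=2t_1$. Now
$u_\lambda=(1+\Delta_Y)^Nv_\lambda$, and $\lambda^{-2N\epsilon}(1+\Delta_Y)^N$
is a differential operator in $\lambda^{-\epsilon}D_y$ with bounded
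coefficients. By the calculus at scale $\rho$,
\[
\Op\big(\chi(|\eta|/M\rho)c_2\big)(1+\Delta_Y)^N\equiv
\lambda^{2N\epsilon}\Op(c')\Op(c_3)
\]
for some $c'\in S_\rho$. Therefore
\[
\|\Op(a)u_\lambda(t'+2t_1)\|\le C\|\Op(c_1)u_\lambda(t')\|
+C\lambda^{2N\epsilon}\|\Op(c_3)v_\lambda(t')\|+O(\lambda^{-\infty}).
\]
Square this, multiply by $\lambda^{2s}$, integrate over $t'\in I$ and sum over
$\lambda$. The right side is finite by \eqref{LP} and \eqref{eps}. Hence
$(t_1,q)\notin\WF^s(u)$, and H\"ormander's theorem gives the same conclusion
along the whole outgoing ray. \qed

\section{The fundamental solution}\label{s:fund}

We now prove Theorem~\ref{fund}. If $\bar x<x_*/3$, finite speed of propagation
allows us to work on the infinite cone.

Consider a null bicharacteristic over $0\le t<2\bar x$ that does not lie in
$I_{\bar m}\cup N^*D$. If it extends back to $t=0$ in the interior, it arrives
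away from $\bar m$, and $E$ is regular on it by H\"ormander's theorem.
Otherwise it left the tip at a time $\bar t\ge0$ different from $\bar x$. The
rays arriving at time $\bar t$ do not come from $\bar m$, so $E$ is regular on
them, and Theorem~\ref{diff} applies for every $s$. The set
$I_{\bar m}\cup N^*D$ is closed by Lemma~\ref{geod}, so it contains $\WF(E)$.

Now fix $(t_2,z)\in D$ outside the projection of $\overline{I_{\bar m}}$. There
are neighborhoods $\mathcal U$ of $\bar m$ and $\mathcal V$ of $(t_2,z)$ such
that no geodesic with $\eta\ne0$ starts in $\mathcal U$ at time $0$ and meets
$\mathcal V$. If not, take a sequence of such geodesics for shrinking
neighborhoods, with convergent initial covectors and convergent
$\eta/|\eta|$. If the limiting covector is not radial incoming, its geodesic
joins $\bar m$ to $z$ in time $t_2$, which is excluded. If it is radial
incoming, Lemma~\ref{geod}(iii) shows that geodesics from $\bar m$ itself, with
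the same limit of $\eta/|\eta|$, also accumulate at $(t_2,z)$. This is excluded
too. We shrink $\mathcal V$ so that it stays away from $\{x=t+\bar x\}$ and
from $\{t\le\bar x\}$, and then shrink $\mathcal U$ so that $t-x$ is bounded
below for times in $\mathcal V$ and points in $\mathcal U$.

Modulo a smooth function, $E$ is twice the real part of a half-wave $u$ with
\[
u_\lambda=\lambda^{-1}U(t)\phi_\lambda\delta_{\bar m},\qquad
\phi(\sigma)=i\psi(\sigma)/2\sigma,
\]
for large $\lambda$. By interpolation, the negligible errors in
\S\ref{s:calc} remain negligible when applied to $\delta_{\bar m}$. So
Lemma~\ref{func} gives $\phi_\lambda\delta_{\bar m}\equiv\Op(a)\delta_{\bar m}$,
with $a\in S_1$ supported over $\mathcal U$. Also, \eqref{insert} lets us
replace $\delta_{\bar m}$ by the polynomially bounded $L^2$ function
$\tilde\phi_\lambda\delta_{\bar m}$, for a suitable $\tilde\phi$, so the
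propagation results apply to it.

Let $\theta\in C_c^\infty(\mathcal V)$. By Corollary~\ref{sharp} and the choice
of neighborhoods, $\theta U(t)\Op(a^\sharp)\delta_{\bar m}$ is negligible. For
the other term, integration by parts in $\xi$ gives
\[
|\Op(a^\flat)\delta_{\bar m}|\le
C_k\,\lambda^n\rho^{n-1}(1+\lambda|x-\bar x|)^{-k}\qquad\text{for all }k.
\]
Consequently $w_\lambda=\lambda^{-1}U(t)\Op(a^\flat)\delta_{\bar m}$ satisfies
\[
\|w_\lambda\|\le C\lambda^{-1/2+(n-1)\epsilon},
\]
and multiplying $a^\flat$ by $\chi(|x-\bar x|/\rho)$ changes it negligibly. By
Proposition~\ref{flat}, $w_\lambda$ is localized in
$\cO(\{t-\bar x,\,t+\bar x\})$. The part near $x=t+\bar x$ does not meet
$\mathcal V$. Hence
\[
\theta u_\lambda\equiv\theta\Op(c_t)w_\lambda,
\]
with $c_t\in S_\rho$ supported in
$\{|x+\bar x-t|\le C\rho_1,\ |\eta|\le C\rho\}$.

On the range of $\Op(c_t)$, the operators $x+\bar x-t$, $D_x$ and $D_y$ cost
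factors $\rho_1$, $\lambda$ and $\lambda^\epsilon$ respectively. Since
$\epsilon$ is arbitrary and $u_\lambda$ does not depend on it,
\[
\|(x+\bar x-t)^jD_x^iD_y^\alpha\,\theta u_\lambda\|_{L^2}
\le C_\delta\,\lambda^{i-j-1/2+\delta}\qquad\text{for every }\delta>0 .
\]
The same bound holds for $\lambda^{-1}D_tu_\lambda$, which has the same form
as $u_\lambda$. So
\[
\|(x+\bar x-t)^jD_x^jD_y^\alpha\,\theta u_\lambda\|_{H^s}
\le C_\delta\,\lambda^{s-1/2+\delta}
\]
for $s=0$ and $s=1$, and by interpolation for $0\le s\le1$. Summing over
$\lambda$ gives
\begin{equation}\label{conormal}
(x+\bar x-t)^jD_x^jD_y^\alpha E\in H^{1/2-\delta}_{\mathrm{loc}}(\mathcal V)
\qquad\text{for all $j$, $\alpha$ and $\delta>0$.}
\end{equation}

The remaining tangent direction is supplied by the equation, as in \cite{MW}.
The first order pseudodifferential operators whose symbols vanish on $N^*D$
form a Lie algebra and a module over the operators of order zero. Let $\Lambda$
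be elliptic of order $-1$. The symbols of $D_y$, $(x+\bar x-t)D_x$ and
$\Lambda\Box$ are defining functions for $N^*D$, so these operators and $1$
generate the module microlocally near $N^*D$. In a product of generators we may
move the factors $\Lambda\Box$ to the right, at the cost of shorter products,
and there they annihilate $E$. As $\WF(E)\subset N^*D$ near $(t_2,z)$, it
follows from \eqref{conormal} that $E$ remains in $H^{1/2-\delta}$ there under
any product of vector fields tangent to $D$. \qed

\end{document}
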